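\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal number of zeros and eigenvalues]{The maximal number of zeros in analytic quasianalytic classes and of eigenvalues of complex Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics, with exact constants, of the largest number of zeros of a normalized function in an analytic quasianalytic Gevrey class. They follow from a two-sided estimate for general regular weights. We then determine how many eigenvalues a complex Jacobi matrix can have if the perturbation is at most $De^{-Bn^\gamma}$ and $D\to\infty$. The answer is $D^{2\pi^{3/2}/B^2+o(1)}$ for $\gamma=1/2$, and is asymptotic to an explicit multiple of $(\log D)^{1/(2\gamma-1)}$ for $1/2<\gamma<1$.
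\end{abstract}

\maketitle

\section{Introduction and main results}

A Schr\"odinger operator with a real potential has finitely many eigenvalues once the potential decays a little faster than $|x|^{-2}$. For complex potentials the borderline lies elsewhere. Pavlov \cite{Pa} located it at $\exp(-c|x|^{1/2})$, and Golinskii and Egorova \cite{GE} proved the analogous result for Jacobi matrices. Finiteness comes from the fact that the eigenvalues correspond to the zeros of a determinant lying in an analytic quasianalytic class. By itself, this says nothing about their number.

The first quantitative results are due to Borichev, Frank and Volberg \cite{BFV}. They bounded the number of zeros in analytic Gevrey classes and deduced a bound for Jacobi matrices. Sodin \cite{So} then treated general analytic quasianalytic classes by a different method. To our knowledge, none of these bounds had been matched by examples. Here we solve both extremal problems asymptotically.

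\subsection{Zeros of smooth analytic functions}

For $f(z)=\sum_{n\ge0}\hat f(n)z^n$ smooth in the closed unit disc $\overline\bD$, let $N_f$ be the number of its zeros in $\overline\bD$, with multiplicities. We write $m$ for normalized Lebesgue measure on $\bT=\partial\bD$ and $m_2$ for area measure. Given $a>0$ and $1/2\le\gamma<1$, set
$$
\cN(A)=\sup\bigl\{N_f:\ |\hat f(n)|\le e^{-an^\gamma}\ (n\ge0),\ |f(0)|\ge e^{-A}\bigr\}.
$$
It is shown in \cite{BFV} that, for large $A$, one has $\cN(A)\le\exp(C\sqrt A)$ if $\gamma=1/2$ and $\cN(A)\le CA^{\gamma/(2\gamma-1)}$ if $\gamma>1/2$. For $\gamma=1/2$ that paper also gives examples with $\exp(A^{1/2-\delta})$ zeros. The bound of \cite{So} has the same form for $\gamma=1/2$, and twice the exponent for $\gamma>1/2$. We begin with our result for these classes.

\begin{theorem}\label{t1}
Fix $a$ and $\gamma$, and let $A\to\infty$.
\begin{enumerate}
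\item[(a)] If $\gamma=1/2$, then
$$
\cN(A)\sim\frac{a\sqrt{2A}}{8\pi e}\exp\Bigl(\frac{\pi\sqrt{2A}}a\Bigr).
$$
\item[(b)] If $1/2<\gamma<1$, then $\cN(A)\sim K_\gamma(A^\gamma/a)^{1/(2\gamma-1)}$, where
$$
K_\gamma=\frac{2\gamma-1}{\gamma}\Bigl(\frac{2^{1-\gamma}\sqrt\pi\,\Gamma(\gamma)}{\gamma\,\Gamma(\gamma-\frac12)}\Bigr)^{1/(2\gamma-1)}.
$$
\end{enumerate}
\end{theorem}

For the general statement, call a weight $p\in C[0,\infty)\cap C^\infty(0,\infty)$ \emph{admissible} if $p(0)=0$, $p''<0$, $p'(0+)=\infty$, $p'(\infty)=0$, the function $xp'(x)$ is non-decreasing, and
\begin{equation}\label{qa}
\int_1^\infty p(x)x^{-3/2}\,dx=\infty.
\end{equation}
The last requirement is the quasianalyticity condition of \cite{Ca,Ko}. It forces $xp'(x)\to\infty$, so $e^{-p(n)}$ decays faster than any power. With $P_r(w)=(1-r^2)/|w-r|^2$, define
\begin{gather*}
\cA_p(N)=\min_{0<r<1}\ \max_{\kappa>0}\Bigl[\int_\bT p(\kappa P_r)\,dm+(N-\kappa)\log\frac1r\Bigr],\qquad N>0,\\
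\|f\|_p=\sum_{n\ge0}|\hat f(n)|\,e^{p(n)}\log(e+n).
\end{gather*}

\begin{theorem}\label{t2}
Let $p$ be admissible and let $N\ge1$ be an integer.
\begin{enumerate}
\item[(a)] If $0<\|f\|_p<\infty$ and $N_f\ge N$, then, with an absolute constant $C$,
$$
\log|f(0)|\le\int_\bT\log|f|\,dm\le\log\|f\|_p-\cA_p(N)+C.
$$
\item[(b)] There is a function $f_*$ with a zero of order $N$ at the point $1$ such that $\log|f_*(0)|=-\cA_p(N)$ and $|\hat f_*(n)|\le3e^{-p(n)}$ for all $n\ge0$.
\end{enumerate}
\end{theorem}

Thus a single multiple zero on the circle is essentially the worst configuration. Note that \cite{So} also covers irregular weights, which we do not treat.

Theorem \ref{t2} gives the dependence on all three parameters $A,a,\gamma$, a question raised in \cite[Section 4]{BFV}. Put $\beta=(2\gamma-1)/(1-\gamma)$, $s=a^{1/(1-\gamma)}$, and
$$
\Xi(N)=\begin{cases}aN^\gamma,&N\le es,\\
s\,(N/s)^{\beta/(1+\beta)}\min\{1/\beta,\log(N/s)\}^2,&N>es.\end{cases}
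$$

\begin{corollary}\label{cor}
Let $1/2\le\gamma\le\gamma_0<1$. There are $c,C>0$ depending only on $\gamma_0$ such that, for all $a>0$ and all integers $N\ge1$, we have $\cN(A)\ge N$ if $A\ge C\,\Xi(N)+\log3$, and $\cN(A)<N$ if $0\le A<c\,\Xi(N)-C\log(2+1/a)$.
\end{corollary}

For instance, if $a=1$ and $A\ge\max\{1,\beta^{-2}\}$, then $\cN(A)\le(CA\beta^2)^{1+1/\beta}$, and only $C$ can be improved. So the change of regime at $A\asymp\beta^{-2}$ in \cite[Theorem 1.1]{BFV} belongs to the problem, while the one at $A\asymp\beta^{-4}$ does not.

\subsection{Complex Jacobi matrices}

Let $J$ be a tridiagonal matrix acting in $\ell^2(\mathbb N_0)$, with complex diagonal $(b_n)$ and off-diagonals $(a_n)$, $(c_n)$, where $(b_n)$, $(a_n-\frac12)$, $(c_n-\frac12)$ are summable. Let $N_J$ be the total algebraic multiplicity of its eigenvalues outside $[-1,1]$. Denote by $\cM(D)$ the supremum of $N_J$ under the condition
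\begin{equation}\label{dec}
v_n:=|2b_n|+|4a_nc_n-1|\le De^{-Bn^\gamma},\qquad n\ge0.
\end{equation}
For large $D$, \cite[Theorem 1.4]{BFV} gives $\cM(D)\le\exp(C\sqrt D)$ if $\gamma=1/2$ and $\cM(D)\le CD^{\gamma/(2\gamma-1)}$ if $\gamma>1/2$. The true growth is much slower.

\begin{theorem}\label{t3}
Fix $B>0$ and $\gamma$, and let $D\to\infty$.
\begin{enumerate}
\item[(a)] If $\gamma=1/2$, then $\cM(D)=D^{2\pi^{3/2}/B^2+o(1)}$.
\item[(b)] If $1/2<\gamma<1$, then $\cM(D)\sim K_\gamma\bigl((2\pi)^\gamma B^{-2}\log D\bigr)^{1/(2\gamma-1)}$.
\end{enumerate}
\end{theorem}

The upper bounds apply, in particular, to discrete Schr\"odinger operators ($a_n=c_n=\frac12$). Our examples perturb the off-diagonal entries too, and we do not claim sharpness within that subclass.

\subsection{Plan of the paper}

In Section \ref{s2} we construct $f_*$ by solving a free boundary problem explicitly. Two known ideas suggested this construction. One is the duality between multiple zeros and discrete polynomial extremal problems \cite{BEK,Kr}. The other is the constrained equilibrium problem \cite{Ra}.

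In Section \ref{s3} we average rotations of $\log|f_*|$ to obtain a barrier for an arbitrary set of zeros. We use there a pseudoanalytic extension in the manner of Dyn'kin \cite{Dy}, and the $\bar\partial$-correction from \cite[Section 2.1]{BFV}. Section \ref{s4} completes the proofs of Theorems \ref{t1}, \ref{t2} and Corollary \ref{cor}.

The upper and lower bounds of Theorem \ref{t3} are proved in Sections \ref{s5} and \ref{s6}. The latter adapts two classical tools, the Marchenko equation and the Toda flow; see \cite{Te} for both.

\section{A model function}\label{s2}

Fix an admissible $p$ and an integer $N\ge1$. Set
$$
h(\sigma)=\sup_{x\ge0}\,(p(x)-\sigma x),\qquad\sigma>0.
$$
This function is smooth, convex, and decreases to $0$. Moreover,
\begin{equation}\label{leg}
h(p'(x))=p(x)-xp'(x),\qquad h'(p'(x))=-x.
\end{equation}

\subsection{The saddle point}

Write $\ell=\log(1/r)$ and
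$$
H(r)=\max_{\kappa>0}\Bigl[\int p(\kappa P_r)\,dm-\kappa\ell\Bigr]>0.
$$
By strict concavity the maximum is attained at a single point $\kappa$. It depends smoothly on $r$ and is determined by
\begin{equation}\label{kap}
\int p'(\kappa P_r)P_r\,dm=\ell.
\end{equation}
Testing with $\kappa=1/(1-r^2)$ and using Fatou's lemma and \eqref{qa}, we see that $H(r)\to\infty$ as $r\to1$. Hence the minimum $\cA_p(N)=\min_r(H(r)+N\ell)$ is attained, and it increases to $\infty$ with $N$.

Fix a minimizer $r$ and the corresponding $\kappa$. The function
$$
x(w)=\frac{\kappa(1-r^2)w}{(w-r)(1-rw)}
$$
equals $\kappa P_r$ on $\bT$. It maps $\bD$ conformally onto $\widehat\bC\setminus[x(-1),x(1)]$, and $\Im x<0$ in the upper half of $\bD$. Put $g=p'(x)$ on $\bT$ and
$$
G(w)=\int\frac{\zeta+w}{\zeta-w}\,g(\zeta)\,dm(\zeta),\qquad\phi(w)=we^{G(w)}.
$$
These functions are smooth in $\overline\bD$ and real on $[-1,1]$. By \eqref{kap}, $G(r)=\ell$. Also $N/r=H'(r)=\kappa(G'(r)+1/r)$. Therefore
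\begin{equation}\label{res}
\phi(r)=1,\qquad\kappa r\phi'(r)=N.
\end{equation}

\subsection{A conformal map}

\begin{lemma}\label{conf}
The function $\phi$ maps $\bD$ conformally onto a smooth Jordan domain $\Omega\supset\overline\bD$, and $\phi'\ne0$ on $\bT$. Furthermore, the derivative of $g(t)=g(e^{it})$ satisfies $\|g'\|_{L^2(m)}\le2$.
\end{lemma}

\begin{proof}
Let $y(t)=|e^{it}-r|^2$. On $(0,\pi)$ we have $y'>0$ and $g'>0$. The ratio $g/y$ is a constant multiple of $xp'(x)$, so it does not increase there. Hence
\begin{equation}\label{dq}
0\le\frac{g(u)-g(t)}{y(u)-y(t)}\le\frac{g(u)}{y(u)},\qquad u,t\in(0,\pi).
\end{equation}
By \eqref{kap},
\begin{equation}\label{lam}
2r\int\frac gy\,dm=\frac{2r\ell}{1-r^2}=\frac\ell{\sinh\ell}=:\lambda<1.
\end{equation}
Write $\phi(e^{it})=e^{g(t)+i\theta(t)}$, where $\theta(t)=t+\Im G(e^{it})$. The formula for the conjugate of an even function gives
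$$
t-\theta(t)=\frac{2r\sin t}\pi\int_0^\pi\frac{g(u)-g(t)}{y(u)-y(t)}\,du.
$$
Thus $t-\lambda\sin t\le\theta(t)\le t$ on $[0,\pi]$. So $\phi$ maps the open upper semicircle into the upper half-plane, and its modulus is strictly monotone there. By symmetry, $\phi$ is injective on $\bT$, and hence univalent.

Since $\phi(0)=0$ and $|\phi|>1$ on $\bT$, we have $\Omega\supset\overline\bD$. Next, $\phi'\ne0$ on $\bT$, because $g'>0$ on $(0,\pi)$, $\theta'(0)\ge1-\lambda$ and $\theta'(\pi)\ge1$.

Finally, $|g'|\le g|y'|/y$ by \eqref{dq}, and $y'^2=4r^2\sin^2t\le4r^2y$. As $g/y$ is smallest at $\pi$, \eqref{lam} gives $\max g=g(\pi)\le(1+r)^2\lambda/(2r)$. Hence
$$
\int g'^2\,dm\le4r^2g(\pi)\int\frac gy\,dm\le4.\qedhere
$$
\end{proof}

\subsection{The function $f_*$ and the barrier}

The function $X=x\circ\phi^{-1}$ vanishes at $0$. By \eqref{res}, its only pole in $\Omega$ is a simple one at $1$, with residue $N$. So the equation
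$$
zf_*'(z)/f_*(z)=X(z)
$$
defines, up to a constant factor, a function $f_*$ analytic in $\Omega$ and smooth in $\overline\Omega$. Its only zero is at $1$ and has order $N$.

On $\partial\Omega$ we have $\log|z|=p'(X)$, that is, $h'(\log|z|)=-X$. This means that $-\log|f_*|$ and $h(\log|z|)$ have the same gradient on $\partial\Omega$. We choose the constant factor so that they also have the same values there. Jensen's formula for $f_*\circ\phi$, together with \eqref{leg} and \eqref{kap}, gives
\begin{equation}\label{f0}
-\log|f_*(0)|=\int h(g)\,dm+N\ell=H(r)+N\ell=\cA_p(N).
\end{equation}

Set $U=-\log|f_*|$ in $\Omega$ and $U(z)=h(\log|z|)$ outside $\Omega$.

\begin{lemma}\label{bar}
The function $U_0(z)=U(z)+N\log|z-1|$ is continuous and subharmonic in $\bC$, and $U(z)\le h(\log|z|)$ for $|z|>1$.
\end{lemma}

\begin{proof}
The function $U_0$ is harmonic in $\Omega$, subharmonic outside $\overline\Omega$ since $h$ is convex, and $C^1$ across $\partial\Omega$. This proves the first claim.

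For the second, let $z=e^{\sigma+i\theta}\in\Omega$ with $\sigma>0$. By symmetry we may take $0\le\theta\le\pi$. In the upper half of $\Omega$ we have $\partial_\theta U=\Im X<0$. Decrease $\theta$ until $z$ reaches $\partial\Omega$ or the positive axis. This increases $U$, and $U=h(\sigma)$ on $\partial\Omega$. So it remains to consider $z=e^\sigma\in(1,\phi(1))$.

Let $b=x(1)$. The function $\Phi=\log\phi\circ x^{-1}$ is analytic off $[0,b]$, real on the rest of the real axis, and vanishes at infinity. Its imaginary part is negative in the upper half-plane. Hence $\Phi(u)=\int_0^b(u-t)^{-1}d\nu(t)$ with $\nu\ge0$, and $u\Phi(u)$ does not increase on $(b,\infty)$. Therefore
$$
u\Phi(u)\le b\Phi(b+)=bp'(b)\le up'(u),\qquad u>b.
$$
For $u=X(e^\sigma)$ this reads $\sigma\le p'(X)$, or $X\le-h'(\sigma)$. So $h(\sigma)-U(e^\sigma)$ has derivative $h'(\sigma)+X\le0$. It vanishes at $\sigma=\log\phi(1)$, and is therefore non-negative to the left of this point.
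\end{proof}

\section{Upper estimate. Averaging the barrier}\label{s3}

In this section we prove Theorem \ref{t2}(a). Its first inequality is Jensen's.

\subsection{Reduction to polynomials}

Suppose the result is known for polynomials. From the $k$-th Taylor sum of $f$, subtract its Hermite interpolation polynomial at $N$ zeros of $f$. We obtain polynomials $f_k$ with $N_{f_k}\ge N$ and $\|f_k-f\|_p\to0$. If $\rho<1$ and $f$ has no zeros on $\rho\bT$, then
$$
\int\log|f(\rho\zeta)|\,dm=\lim_k\int\log|f_k(\rho\zeta)|\,dm\le\log\|f\|_p-\cA_p(N)+C.
$$
Since $\cA_p(N)\to\infty$, this shows that $N_f<\infty$. So $f$ is a polynomial times a continuous zero-free function on $\overline\bD$, and we may let $\rho\to1$.

For polynomials of a given degree, $\int\log|f|\,dm$ depends continuously on the coefficients. Also, $\cA_p$ increases. We may therefore assume that $f$ is a polynomial with $\|f\|_p=1$, with no zeros on $\bT\cup\{0\}$, and with exactly $N$ zeros $z_1,\dots,z_N$ in $\bD$.

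\subsection{A barrier for the given zeros}

Let $S$ be the Blaschke product with these zeros. Let $\mu$ be the sum of the harmonic measures of $\bD$ at the points $z_j$. Define
$$
V(z)=\frac1N\int_\bT U(z\bar\zeta)\,d\mu(\zeta)+\log^+\frac1{|S(z)|}.
$$
Since $\int\log|z-\zeta|\,d\mu(\zeta)=\sum_j\log|z-z_j|+\log^+|1/S(z)|$, we have
\begin{equation}\label{V1}
V(z)=\frac1N\int U_0(z\bar\zeta)\,d\mu(\zeta)-\sum_j\log|z-z_j|.
\end{equation}
By Lemma \ref{bar}, \eqref{f0} and Jensen's formula,
\begin{equation}\label{V2}
V(z)\le h(\log|z|)\quad(|z|>1),\qquad\log|f(0)|+V(0)=\int\log|f|\,dm+\cA_p(N).
\end{equation}

\subsection{Extension and conclusion}

Take a smooth $\chi$ with $|\chi'|\le2$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$
F(z)=\hat f(0)+\sum_{n\ge1}\hat f(n)z^n\chi\bigl(n(\log|z|-p'(n))\bigr).
$$
Then $F=f$ near $\overline\bD$ and $F=\hat f(0)$ near infinity. On the annulus $R_n=\{0\le\log|z|-p'(n)\le1/n\}$, \eqref{leg} and \eqref{V2} give $|z|^ne^{V(z)}\le e^{p(n)+1}$. Hence
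$$
|\bar\partial F|e^V\le k,\qquad k(z)=e\sum_{n\ge1}|\hat f(n)|e^{p(n)}\frac n{|z|}\mathbf 1_{R_n}(z).
$$
Rescaling $R_n$ to have inner radius $1$, we find that
$$
\int_{R_n}\frac{n\,dm_2(\zeta)}{|\zeta||z-\zeta|}\le C\log(e+n).
$$
Consequently $\int k(\zeta)|z-\zeta|^{-1}dm_2(\zeta)\le C$ for all $z$.

By \eqref{V1}, $|F|e^V$ extends continuously to $\bC$. The open set $O=\{|F|e^V>1\}$ is bounded, because $|\hat f(0)|<1$ and $h(\infty)=0$. On $O$ we have $|\bar\partial F/F|\le k$, where the quotient is taken to be $0$ in $\bD$. So the function
$$
q(z)=-\frac1\pi\int_O\frac{\bar\partial F(\zeta)}{F(\zeta)}\frac{dm_2(\zeta)}{z-\zeta}
$$
is continuous, $|q|\le C$, and $Fe^q$ is analytic in $O$.

By \eqref{V1}, $\log|Fe^q|+V$ is subharmonic in $O$. It is at most $C$ on $\partial O$. Thus $\log|F|+V\le2C$ in $O$, and hence everywhere. Evaluating at $0$ and using \eqref{V2} completes the proof. \qed

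\section{Sharpness. Gevrey weights}\label{s4}

\subsection{Proof of Theorem \ref{t2}(b)}

By \eqref{f0}, only the coefficients of $f_*$ remain to be estimated. On $\partial\Omega$, with $\sigma=\log|z|$, we have $|f_*(z)z^{-n}|=e^{-h(\sigma)-n\sigma}\le e^{-p(n)}$. Cauchy's formula on $\partial\Omega$ and Lemma \ref{conf} give
$$
e^{p(n)}|\hat f_*(n)|\le\int|1+wG'(w)|\,dm\le(1+2\|g'\|_{L^2}^2)^{1/2}\le3.
$$

\subsection{Proof of Theorem \ref{t1}}

Write $\cA_a$ for $\cA_p$ with $p(x)=ax^\gamma$. In this case \eqref{kap} gives
\begin{equation}\label{HG}
H=\frac{1-\gamma}\gamma\,\kappa\ell,\quad\kappa\ell=(\gamma aI)^{\frac1{1-\gamma}},\quad I=\Bigl(\frac{1-r^2}\ell\Bigr)^\gamma\int\frac{dm(w)}{|w-r|^{2\gamma}}.
\end{equation}
In particular,
\begin{equation}\label{hom}
(a'/a)^{1/(1-\gamma)}\cA_a\le\cA_{a'}\le\cA_a,\qquad0<a'\le a.
\end{equation}
Let $f$ be as in the definition of $\cN(A)$. For $p(x)=(1-1/A)ax^\gamma$ we have $\|f\|_p\le CA^3$. So Theorem \ref{t2} and \eqref{hom} show that, for large $A$,
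\begin{equation}\label{two}
\cA_a(\cN(A))\le A+C\log A,\qquad\cA_a(\cN(A)+1)>A-\log3.
\end{equation}

It remains to evaluate $\cA_a(N)$ as $N\to\infty$. At the minimum $N\ell\le\cA_a(N)=o(N)$, so $\ell\to0$.

Let $\gamma>1/2$. Then $I\sim k_\gamma\ell^{1-2\gamma}$, where
$$
k_\gamma=\frac{2^\gamma}{2\pi}\int_{\mathbb R}\frac{du}{(1+u^2)^\gamma}=\frac{2^{\gamma-1}\Gamma(\gamma-\frac12)}{\sqrt\pi\,\Gamma(\gamma)}.
$$
Thus $H$ is asymptotic to a multiple of $\ell^{-\beta}$. At the minimum of $H+N\ell$ we therefore have $N\ell\sim\beta H=\frac{2\gamma-1}\gamma\kappa\ell$, and $\cA_a(N)\sim\kappa\ell$. Eliminating $\ell$ by \eqref{HG}, we get
\begin{equation}\label{as1}
N\sim K_\gamma\bigl(\cA_a(N)^\gamma/a\bigr)^{1/(2\gamma-1)}.
\end{equation}

Let $\gamma=1/2$. The integral in \eqref{HG} is $\frac2\pi\mathbf K(r)$, where $\mathbf K$ is the complete elliptic integral, and $\mathbf K(r)=\frac12\log(8/\ell)+O(\ell\log(1/\ell))$. Hence, with $u=\log(8/\ell)$,
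$$
H+N\ell=\frac{a^2u^2}{2\pi^2}+8Ne^{-u}+o(1).
$$
It follows that $\cA_a(N)=\frac{a^2}{2\pi^2}(u_0^2+2u_0)+o(1)$, where $u_0e^{u_0}=8\pi^2N/a^2$. So $u_0+1=\pi\sqrt{2\cA_a(N)}/a+o(1)$, and
\begin{equation}\label{as2}
N\sim\frac{a\sqrt{2\cA_a(N)}}{8\pi e}\exp\Bigl(\frac{\pi\sqrt{2\cA_a(N)}}a\Bigr).
\end{equation}

The right-hand sides in Theorem \ref{t1} change by a factor $1+o(1)$ when $A$ changes by $O(\log A)$. The theorem now follows from \eqref{two}--\eqref{as2}. \qed

\smallskip
We record for later use that in both cases
\begin{equation}\label{kl}
r\to1,\qquad\kappa\ell\sim\cA_a(N).
\end{equation}
For $\gamma=1/2$ this holds because $\kappa\ell=H\le\cA_a(N)$, while $\ell\le\cA_a(N)/N$ gives $u\ge(1+o(1))\log N$.

\subsection{Proof of Corollary \ref{cor}}

If $|\hat f(n)|\le e^{-an^\gamma}$ and $p(x)=\frac a2x^\gamma$, then $\|f\|_p\le C(1+1/a)^3$. By Theorem \ref{t2} and \eqref{hom}, it suffices to prove that $\cA_a\asymp\Xi$. Since $\cA_a(N)=s\cA_1(N/s)$, we may take $a=1$, allowing any real $N>0$. By \eqref{HG},
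$$
H\asymp\ell^{-1-\beta}\quad(\ell\ge1/e),\qquad H\asymp\ell^{-\beta}\min\{1/\beta,\log(1/\ell)\}^2\quad(\ell\le1/e).
$$
Here we used that the $\beta$-th power of the minimum is comparable to $1$.

So $H$ is comparable to a decreasing function of $\ell$. Hence $\cA_1(N)\asymp N\ell$ for any $\ell$ at which $H\asymp N\ell$. For bounded $N$ take $\ell=N^{\gamma-1}$. For large $N$ take $\ell=N^{-1/(1+\beta)}\min\{1/\beta,\log N\}^2$. \qed

\section{Application to Jacobi matrices}\label{s5}

From now on
$$
a=2^{-\gamma}B,\qquad L_0=(B^{-1}\log D)^{1/\gamma},\qquad\xi=z+1/z,\qquad u^\flat(z)=u(1/z).
$$
We call $u$ even if $u^\flat=u$ and odd if $u^\flat=-u$. By \eqref{as1} and \eqref{as2}, Theorem \ref{t3} follows from the relation
\begin{equation}\label{goal}
\cA_a(\cM(D))\sim\pi L_0.
\end{equation}
This section proves the upper bound in \eqref{goal}. The first $L\approx L_0$ rows of $J$ may have large entries. However, they enter the determinant only through two polynomials in $\xi$ of degree at most $L$, and the next lemma does not depend on the size of those polynomials.

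\subsection{A lemma on rational approximation}

\begin{lemma}\label{rat}
There are absolute constants $\eta_0,C>0$ with the following property. Let $P,Q$ be polynomials in $\xi$, not both zero, with $\deg P\le L$ and $\deg Q<L$. Let $M\in C^\infty(\overline\bD)$ be analytic in $\bD$, with $\|M-z\|_{C^2(\bT)}<\eta\le\eta_0$. Then
$$
\int_\bT\log\frac{|P-QM|}{|P|+|Q|}\,dm\ge-(\pi+C\eta)L-C.
$$
\end{lemma}

\begin{proof}
We may assume that $Q\not\equiv0$ and that $P,Q$ are coprime. Adding a small generic constant to $M$ and using Fatou's lemma, we may also assume that $F=P-QM$ has no zeros on $\bT$. On $\bT$ put
$$
v=\tfrac12\log|F/F^\flat|,\qquad T=\tfrac12\int_{-1}^1\mathbf 1_{\{v>s\}}\,ds.
$$
Then $0\le T\le1$, and both $v$ and $T-\frac12$ are odd. We use the Dirichlet form
$$
\cE(u_1,u_2)=\iint\frac{(u_1(z)-u_1(\zeta))(u_2(z)-u_2(\zeta))}{|z-\zeta|^2}\,dm(z)\,dm(\zeta)=\int u_1\Lambda u_2\,dm,
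$$
where $\Lambda$ is the Fourier multiplier $|n|$.

\emph{Step 1.} Since $\int T\,dm=\frac12$, rearrangement gives, for every $\zeta\in\bT$,
\begin{equation}\label{pi}
\int\frac{2T(z)}{|z-\zeta|^2}\,dm(z)\ge\frac1{2\pi}\int_{\pi/2}^{3\pi/2}\frac{dt}{2\sin^2(t/2)}=\frac1\pi.
\end{equation}
The same holds for $1-T$. Let $v_\pm=\max\{\pm v-1,0\}$. Since $Tv_-=(1-T)v_+=0$, we obtain $\cE(T,\pm v_\pm)\ge\frac1\pi\int v_\pm\,dm$. Also $v=v_+-v_-+2T-1$, and $\log|F|-v$ is even. Hence
$$
\frac1\pi\Bigl(\int|v|\,dm-1\Bigr)\le\cE(T,v)=\cE(T,\log|F|).
$$
The function $z^LF$ is a finite Blaschke product times a smooth outer function. So $\Lambda\log|F|\le L+\Re(zF'/F)$, and
\begin{equation}\label{st1}
\frac1\pi\Bigl(\int|v|\,dm-1\Bigr)\le\frac L2+\int T\,\Re\frac{zF'}F\,dm.
\end{equation}

\emph{Step 2.} Write $M=z+e_0+e_1\xi+(z-1/z)E$ on $\bT$. Here the constants $e_0,e_1=O(\eta)$ are chosen to match $M$ at $\pm1$, so that $\|E\|_{C^1}\le C\eta$. Put $F_0=P-(z+e_0+e_1\xi)Q$. This is a Laurent polynomial with exponents in $[-L,L]$, and
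\begin{equation}\label{FF}
F=F_0+E(F_0-F_0^\flat).
\end{equation}
Define $T_0$ from $F_0$ as $T$ was defined from $F$. We claim that
\begin{equation}\label{st2}
\int T_0\,\Re\frac{zF_0'}{F_0}\,dm\le\frac L2.
\end{equation}

Let $Y\not\equiv0$ be any Laurent polynomial with exponents in $[-L,L]$. Let $\zeta_1,\dots,\zeta_{2L}\in\widehat\bC$ be the zeros of $z^LY$. Almost everywhere on $\bT$,
\begin{equation}\label{poi}
\Re\frac{zY'}Y=\frac12\sum_j\frac{1-|\zeta_j|^2}{|z-\zeta_j|^2}.
\end{equation}
Take $Y_c=F_0-cF_0^\flat$, and let $n(c)$ count the corresponding $\zeta_j$ in $\bD$. The integral of \eqref{poi} over any subset of $\bT$ is then at most $n(c)/2$. Since $Y_c^\flat=-cY_{1/c}$, we have $n(c)+n(1/c)\le2L$.

On the set $\{|F_0|>e^{2s}|F_0^\flat|\}$, the mean of $Y_c'/Y_c$ over the circle $|c|=e^{2s}$ equals $F_0'/F_0$. Integrate over this set, and then average over $s\in[-1,1]$. The resulting distribution of $c$ is invariant under $c\mapsto1/c$, so the mean of $n(c)$ is at most $L$. This proves \eqref{st2}.

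\emph{Step 3.} By \eqref{FF}, the vector $(F,F^\flat)$ is obtained from $(F_0,F_0^\flat)$ by a matrix $\mathrm{Id}+O(\eta)$. Therefore $|T-T_0|\le C\eta$. Also, $W=F_0^\flat/F_0$ satisfies $|W|\le C$ on $\{T>0\}$. On that set, $F/F_0=1+E(1-W)$ gives
$$
|F'/F-F_0'/F_0|\le C\eta(1+|W'|).
$$
Each of $\Re W$, $\Im W$ is either constant on $\bT$ or takes every value at most $4L$ times there. Hence $\int_{\{|W|\le C\}}|W'|\,dm=O(L)$. Moreover, $\int|\Re(zF_0'/F_0)|\,dm\le L$ by \eqref{poi}. So the integrals on the right of \eqref{st1} and in \eqref{st2} differ by $O(\eta L)$, and
$$
\int|v|\,dm\le(\pi+C\eta)L+1.
$$
To finish, note that
$$
\int\log|F|\,dm=\int\log\max\{|F|,|F^\flat|\}\,dm-\int|v|\,dm,
$$
and that the maximum is at least $c(|F_0|+|F_0^\flat|)\ge c'|z^2-1|(|P|+|Q|)$.
\end{proof}

\subsection{The upper bound in Theorem \ref{t3}}

Let $\Delta_k(z)$ be the perturbation determinant, at the point $\xi/2$, of $J$ with its first $k$ rows and columns removed. We use the following standard facts; see \cite{GE}. The $\Delta_k$ are analytic in $\bD$ and tend to $1$ as $k\to\infty$. The function $\Delta_0$ has exactly $N_J$ zeros in $\bD$. Finally,
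\begin{equation}\label{rec}
\Delta_k=(1+z^2-2b_kz)\Delta_{k+1}-4a_kc_kz^2\Delta_{k+2}.
\end{equation}
Summing \eqref{rec} twice gives
$$
\Delta_k=1-\sum_{n\ge k}\frac{1-z^{2(n-k+1)}}{1-z^2}\bigl(2b_nz\Delta_{n+1}+(4a_nc_n-1)z^2\Delta_{n+2}\bigr).
$$
Iteration expresses $\Delta_k-1$ as a sum over $k\le n_1<\dots<n_i$. Each term is a polynomial of degree at most $2n_i+2$ that vanishes at $0$. Its coefficients have $\ell^1$ norm at most $\prod_j(n_j+1)v_{n_j}$.

Fix $\eps\in(0,1)$ and put $L=\lceil(1+\eps)L_0\rceil$. By \eqref{dec}, $\sum_{n\ge L}n^3v_n\to0$ as $D\to\infty$, uniformly in $J$. So for large $D$, all $k\ge L$, and every non-decreasing $\omega\ge0$,
$$
\sum_{j\ge1}\omega(j)|\hat\Delta_k(j)|\le e\sum_{n\ge L}\omega(2n+2)(n+1)v_n.
$$
It follows that $\Delta_L$ and $\Delta_{L+1}$ are smooth in $\overline\bD$ and tend to $1$ in $C^2(\overline\bD)$. For $p(x)=(1-\eps)ax^\gamma$, their norms $\|\cdot\|_p$ are $O(D)$.

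By \eqref{rec},
$$
\Delta_0=z^L(P\Delta_L-zQ\Delta_{L+1})=z^L\Delta_L(P-QM),\qquad M=z\Delta_{L+1}/\Delta_L,
$$
where $P,Q$ are polynomials in $\xi$ with $\deg Q<\deg P=L$.

Let $O$ be the outer function in the disc $|z|<e^\eps$ with boundary modulus $|z^LP|+|z^LQ|$. Both $z^LP$ and $z^LQ$ are polynomials in $z$ of degree at most $2L$. So the circular means of $\log(|z^LP|+|z^LQ|)$ are convex in $\log|z|$, with slope at most $2L$. Therefore
$$
\int_\bT\log|O|\,dm=\log|O(0)|\le\int_\bT\log(|P|+|Q|)\,dm+2\eps L.
$$

Put $f=\Delta_0/O$. The functions $z^LP/O$ and $z^LQ/O$ are bounded by $1$ in $|z|<e^\eps$, and $\|\cdot\|_p$ is submultiplicative. Hence $\log\|f\|_p\le\log D+O(1)=o(L)$. On the other hand, Lemma \ref{rat} gives
$$
\int\log|f|\,dm\ge-(\pi+2\eps+o(1))L.
$$
By Theorem \ref{t2}(a), $\cA_{(1-\eps)a}(N_J)\le(\pi+2\eps+o(1))L$ whenever $N_J\ge1$. Using \eqref{hom} and letting $\eps\to0$, we obtain the upper bound in \eqref{goal}. \qed

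\section{Sharpness of the estimate of the number of eigenvalues}\label{s6}

Fix $\eps\in(0,1)$. Let $p(x)=(1+\eps)ax^\gamma$ and $A=\cA_p(N)$, where $N$ is large. Constants may now depend on $\eps,B,\gamma$, but not on $N$. We shall construct $J$ with at least $N$ distinct eigenvalues outside $[-1,1]$, satisfying \eqref{dec} with
\begin{equation}\label{aim}
(B^{-1}\log D)^{1/\gamma}\le(1+o(1))(1+\eps)^2A/\pi.
\end{equation}
By \eqref{hom} and the relation $\cA_a(N+1)\sim\cA_a(N)$, this yields the lower bound in \eqref{goal}.

Let $\cW$ be the Banach algebra of functions on $\bT$ with the norm $\|u\|=\sum_{k\in\mathbb Z}|\hat u(k)|e^{a|k|^\gamma}$. Let $\bP_+$ and $\bP_-$ be the projections onto the frequencies $k\ge0$ and $k<0$.

\subsection{The model function away from its zero}

\begin{lemma}\label{mod}
There are functions $f=f_N$, analytic near $\overline\bD$, with $\|f\|\le C$ and $|f(0)|\ge e^{-A}/2$. Their zeros in $\overline\bD$ are $N$ distinct points of $\bD$ within distance $N^{-2}$ of $i$. Moreover,
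\begin{enumerate}
\item[(i)] $zf'/f=-2iAz/(z-i)^2+o(A)$ uniformly on each compact subset of $\overline\bD\setminus\{i\}$;
\item[(ii)] $\log|f|\ge-O(A^\gamma)$ on each compact subset of $\bT\setminus\{i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first consider $f_*$. By \eqref{kl}, $x(w)=-2Aw/(1-w)^2+o(A)$ away from $w=1$, and $\max g=p'(x(-1))=O(A^{\gamma-1})$. Since also $\|g'\|_{L^2}\le2$, we get $\sum|\hat g(k)|\to0$. Thus $\phi(w)-w\to0$ uniformly. Consequently
$$
zf_*'/f_*=-2Az/(1-z)^2+o(A)
$$
in $\overline\bD$, away from $1$.

Let $z=\phi(w)\in\bT$ stay away from $1$. Then $1-|w|\le\max g=O(A^{\gamma-1})$, and
$$
-\log|f_*(z)|=\int\frac{1-|w|^2}{|\zeta-w|^2}\,h(g(\zeta))\,dm(\zeta)+N\log\Bigl|\frac{1-rw}{w-r}\Bigr|.
$$
Outside a small fixed arc around $1$ we have $0\le h(g)\le p(x)=O(A^\gamma)$. By \eqref{f0}, this arc and the last term contribute $O((1-|w|)A)=O(A^\gamma)$.

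Now take $f(z)=f_*(-iz)\prod_{j=1}^N\frac{z-z_j}{z-i}$, with distinct $z_j\in\bD$ sufficiently close to $i$. The bounds on $\|f\|$ and $f(0)$ follow from Theorem \ref{t2}(b).
\end{proof}

\subsection{Imposing poles}

\begin{lemma}\label{psi}
There are $\rho\in(0,1)$ independent of $N$, an integer $L\asymp A$ with $L\le(1+\eps)A/\pi$, and a function $\psi$ meromorphic in $\bD$ and continuous up to $\bT$, such that:
\begin{enumerate}
\item[(i)] $\psi$ has exactly $L$ poles, counted with multiplicity, and they lie in a fixed finite subset of $\{0<|z|<\rho\}$;
\item[(ii)] $\psi$ has at least $N$ distinct zeros in $\bD$;
\item[(iii)] $|\psi|\ge e^{-CL}$ for $|z|\le\rho$, and $|\psi(0)|\le e^{CL}$;
\item[(iv)] $\|\psi+\psi^\flat-1\|\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\bT$ the main term in Lemma \ref{mod}(i) equals $2A/|z-i|^2$. As in \eqref{pi}, its integral over the lower semicircle is $A/\pi$. So we can choose a closed arc $I$, containing the closed lower semicircle in its interior, and a continuous $k\ge0$ on $\bT$ with
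$$
k>2/|z-i|^2\ \text{ on }I,\qquad\int k\,dm<(1+\eps)/\pi.
$$
Approximate $k$ uniformly by its Poisson integral. In that integral, replace $k\,dm$ by finitely many equal point masses $\vartheta$, keeping the total mass. We obtain a fixed finite Blaschke product $S_0$ with $S_0(0)\ne0$ and
$$
\vartheta|S_0'|>2/|z-i|^2\ \text{ on }I,\qquad\vartheta\deg S_0<(1+\eps)/\pi.
$$
Choose $\rho<1$ larger than the moduli of its zeros. Put $S=S_0^{\lceil\vartheta A\rceil}$, $L=\deg S$ and $\Theta=S/f$. Since $|\hat S(n)|\le\min\{1,e^{CA-cn}\}$, we have $\|1/S\|=\|\bar S\|\le e^{CA^\gamma}$.

By Lemma \ref{mod}(i), there is an integer $\nu\asymp A$ such that $\Re(z\Theta'/\Theta)\ge2\nu$ in a fixed sector $R=\{s\zeta:s_0\le s\le1,\ \zeta\in I'\}$. Here $I'$ is a closed arc containing $I$ in its interior. Integrating along radii and using Lemma \ref{mod}(ii), we get $|z^{-2\nu}\Theta|\le e^{CA^\gamma}$ in $R$.

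Split the Cauchy integral over $\partial R$ into the part over $I'$ and the rest. This writes $z^{-2\nu}\Theta=\Theta_1+\Theta_2$ on $I$. Here $\|\Theta_1\|_{H^2}\le e^{CA^\gamma}$, while $\Theta_2$ is analytic and bounded by $e^{CA^\gamma}$ in a fixed neighbourhood of $I$.

Fix $\gamma<\gamma_1<\gamma_2<1$. Let $\chi$ be a function in the Gevrey class of order $1/\gamma_2$ on $\bT$, supported in $I$, with $\chi+\chi^\flat=1$. Then $|\hat\chi(n)|\le C\exp(-c|n|^{\gamma_2})$. The product $\chi\Theta_2$ obeys a bound of the same form with an extra factor $e^{CA^\gamma}$, and $\Theta_1$ has no negative frequencies. Hence
$$
|\widehat{\chi\Theta}(2\nu-n)|\le\exp(CA^\gamma-cn^{\gamma_2}),\qquad n\ge0.
$$
The remaining coefficients of $\chi\Theta$ are at most $e^{CA^\gamma}$. Therefore
\begin{equation}\label{small}
\|\bP_-(\chi\Theta)\|+\max_{|z|\le\rho}|\bP_+(\chi\Theta)|\le\exp(-cA^{\gamma_2}).
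\end{equation}

Set $\delta=\exp(-A^{\gamma_1})$ and $\psi=(f/S)(\delta+\bP_+(\chi\Theta))$. By \eqref{small}, the second factor is $(1+o(1))\delta$ for $|z|\le\rho$. In the same disc $e^{-CA}\le|f|\le C$, by Lemma \ref{mod}. This gives (i)--(iii). On $\bT$ we have $\psi-\chi=(f/S)(\delta-\bP_-(\chi\Theta))$. This tends to $0$ in $\cW$, which gives (iv).
\end{proof}

\subsection{Orthogonal polynomials of large degree}

Let $Q$ be the monic polynomial in $\xi$ of degree $L$ whose zeros correspond to the poles of $\psi$. Then $z^LQ\psi$ is analytic in $\bD$, has no zeros in $|z|\le\rho$, and equals $\psi(0)$ at $0$. For $t\in\bC$ define
$$
\cL_t[q]=\frac1{2\pi i}\int_{|z|=\rho}\frac{q(\xi)\,e^{t\xi}}{Q(\xi)^2\,\psi(z)}\,\frac{dz}z.
$$
Our matrix will be the Jacobi matrix of this functional, for a suitable value of the Toda time $t$.

\begin{lemma}\label{op}
Let $|t|\le2$ and $n=L+j$ with $j\ge\eps L$. There is a monic polynomial $q_n$ of degree $n$ with $\cL_t[q_n\xi^k]=0$ for $0\le k<n$, and
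$$
\cL_t[q_n\xi^n]=h_*/Z_j(t),\qquad|Z_j(t)-1|\le Ce^{-Bj^\gamma}.
$$
Here $Z_j$ is analytic in $t$, the number $h_*$ does not depend on $t$ or $j$, and $|h_*|\ge e^{-CL}$.
\end{lemma}

\begin{proof}
The function $l=\log(\psi+\psi^\flat)$ is even, and $\|l\|\le1$. Put
$$
d(z)=\exp\Bigl(tz+\tfrac12\hat l(0)+\sum_{k>0}\hat l(k)z^k\Bigr).
$$
Then $dd^\flat=e^{t\xi}(\psi+\psi^\flat)$ on $\bT$, $\|d^{\pm1}\|\le C$, and $d(0)$ does not depend on $t$.

Let $\Pi$ be the principal part of $e^{-t\xi}d^2/\psi$ at $z=0$. Cauchy's estimate on $|z|=1/k$ gives $|\hat\Pi(-k)|\le e^{CL+2k}k^{-k}\le e^{-k}$ for $k\ge2\eps L$. So $\Sigma=d/d^\flat-\Pi$ satisfies
$$
s_j:=\sum_{k\ge2j}|\hat\Sigma(-k)|\le Ce^{-a(2j)^\gamma}=Ce^{-Bj^\gamma}\le\tfrac12.
$$
By the Neumann series, the system
$$
\hat\omega(0)=1,\qquad\hat\omega(k)=\sum_{k'\ge0}\hat\Sigma(-2j-k-k')\,\hat\omega(k'),\quad k\ge1,
$$
has a solution with $\ell^1$ norm at most $2$, analytic in $t$. Put $\omega=\sum_{k\ge0}\hat\omega(k)z^k$. The system says that $Z=\omega^\flat-z^{2j}\Sigma\omega$ has no negative frequencies. Set $Z_j(t)=\hat Z(0)$. Then $|Z_j(t)-1|\le2s_j$.

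On $\bT$ define
$$
u=z^jd\,\omega,\qquad Y=\frac{u^\flat-u}{dd^\flat},\qquad q=Q\,(e^{-t\xi}u+\psi Y).
$$
Then $Y$ is odd, and the formula for $dd^\flat$ shows that $q$ is even. Since $z^jd\,Y=Z-z^{2j}\omega\Pi$, both $Y$ and $q$ extend analytically to $\bD\setminus\{0\}$. Near $0$,
$$
q=\frac{Q\psi}{z^jd}\Bigl(Z+z^{2j}\omega\bigl(e^{-t\xi}d^2/\psi-\Pi\bigr)\Bigr)=\frac{\psi(0)Z_j(t)}{d(0)}\,z^{-n}(1+O(z)).
$$
Being even, $q$ is therefore a polynomial in $\xi$ of degree $n$, with the displayed leading coefficient.

Finally,
$$
\cL_t[q\xi^k]=\frac1{2\pi i}\int_{|z|=\rho}\Bigl(\frac u{Q\psi}+\frac{e^{t\xi}Y}Q\Bigr)\xi^k\,\frac{dz}z.
$$
The second term contributes nothing: we can move its contour to $\bT$, where it is odd. The function $u/(Q\psi)$ is analytic in $|z|\le\rho$, with leading term $z^nd(0)/\psi(0)$. So the integral is $0$ for $k<n$ and $d(0)/\psi(0)$ for $k=n$. The lemma follows with $h_*=(d(0)/\psi(0))^2$.
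\end{proof}

\subsection{Choice of the Toda time and conclusion}

Let $\tau_0=1$ and
$$
\tau_n(t)=\det\bigl(\cL_t[\xi^{k+k'}]\bigr)_{0\le k,k'<n}.
$$
This entire function is the Wronskian of $\tau_1,\tau_1',\dots,\tau_1^{(n-1)}$. Suppose it vanished identically. Then $\cL_t[R]\equiv0$ for some monic polynomial $R$. Differentiating in $t$, we see that $\cL_t$ would annihilate all multiples of $R$. This contradicts Lemma \ref{op}, since $\cL_t[q_k\xi^k]=\cL_t[q_kR\,\xi^{k-\deg R}]$ for large $k$.

Thus, for $t$ outside a countable set, all $\tau_n(t)$ are non-zero. The monic orthogonal polynomials then exist in all degrees and satisfy $\xi q_n=q_{n+1}+2b_nq_n+\alpha_{n-1}q_{n-1}$. With $h_n=\cL_t[q_n^2]=\tau_{n+1}/\tau_n$, we have the classical formulas
\begin{equation}\label{toda}
2b_n=(\log h_n)',\qquad\alpha_{n-1}=\frac{h_n}{h_{n-1}}=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=(\log\tau_n)''.
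\end{equation}
The first follows by differentiating $\cL_t[q_n^2]$, and the last equality is Sylvester's determinant identity.

Let $J$ have diagonal $(b_n)$ and $a_n=c_n=\frac12\sqrt{\alpha_n}$, with the principal square root. Put $n_0=L+\lceil\eps L\rceil$. By Lemma \ref{op} and Cauchy's estimate,
\begin{equation}\label{tail}
v_n\le Ce^{-B(n-L)^\gamma}\le Ce^{BL^\gamma}e^{-Bn^\gamma},\qquad n\ge n_0,\quad|t|<1.
\end{equation}

We now choose $t$ so as to control the first $n_0$ rows. Write $\langle\cdot\rangle$ for the area mean over $|t|<1$, and put
$$
\mu_n=\langle\log|\tau_n|\rangle,\qquad K=L^2+\max_{0\le n\le n_0}(-\mu_n).
$$
By Lemma \ref{psi}, $|\cL_t[\xi^k]|\le e^{C(L+k)}$ for $|t|\le13$. So, for $n\le n_0$, we have $|\tau_n|\le e^{CL^2}$ in that disc, while $\max_{|t|\le1}|\tau_n|\ge e^{-K}$.

By Jensen's formula and Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti}, in $|t|\le2$ the function $\tau_n'/\tau_n$ is a sum of $O(K)$ fractions $1/(t-t_k)$ and an analytic function of size $O(K)$. Hence
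\begin{equation}\label{ld}
\bigl\langle|(\log\tau_n)'|+|(\log\tau_n)''|^{1/2}\bigr\rangle\le CK,\qquad n\le n_0.
\end{equation}
By \eqref{toda} and the concavity of the logarithm,
$$
\mu_{n+1}-2\mu_n+\mu_{n-1}\le2\log(CK),\qquad1\le n\le n_0.
$$
Lemma \ref{op} gives $\mu_{n_0+1}-\mu_{n_0}\ge-CL$. So $\mu_n-\mu_{n-1}\ge-CL\log K$ for $1\le n\le n_0$. As $\mu_0=0$, we get $K\le CL^2\log K$, and thus $K\le L^3$.

Summing \eqref{ld} over $n$, we find a point $t$ with $|t|<1$, outside the exceptional set, at which $v_n\le L^9$ for all $n<n_0$. Together with \eqref{tail}, this gives \eqref{dec} with $D=L^9\exp(Bn_0^\gamma)$. This $D$ satisfies \eqref{aim}.

It remains to find the eigenvalues. By the three-term recurrence, $((2J)^k)_{00}=\cL_t[\xi^k]/\tau_1$. Hence, for $\zeta=s+1/s$ with small $s$,
$$
\tau_1\cdot\bigl((\zeta-2J)^{-1}\bigr)_{00}=\cL_t[(\zeta-\xi)^{-1}].
$$
The left side is meromorphic for $s\in\bD$. The continuation of the right side to $\rho<|s|<1$ equals the same contour integral, which is analytic there, plus the residue
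$$
\frac{e^{t\zeta}}{(1/s-s)\,Q(\zeta)^2\,\psi(s)}.
$$
So every zero of $\psi$ gives a pole of the resolvent, and $J$ has at least $N$ distinct eigenvalues outside $[-1,1]$. This completes the proof of \eqref{goal} and of Theorem \ref{t3}. \qed

\end{document}
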